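\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Graph Quasirandomness for Hypothesis Testing\\ at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

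\begin{abstract}
Bangachev and Bresler conjectured that if a constant-degree polynomial distinguishes a stochastic block model from $\GG(n,1/2)$, then so does the signed count of a star, a triangle or a 4-cycle. They proved this for four families of models, and asked about sparse null models and higher degrees.

We find the range in which this list of tests is correct against $\GG(n,q)$. The list suffices for \emph{every} graphon whose edge probabilities differ from $q$ by polynomially less than
\[\Lambda=n^{-1/2}+n^{-1/4}q^{1/2}.\]
In this range it even matches polynomials of degree $n^{\Omega(1)}$, given $n^{1+\delta}$ vertices. For every $q\ge n^{-1+\Omega(1)}$ it fails, already with four communities, once the difference is polynomially larger than $\Lambda$. For degree-balanced graphons below $\Lambda$ we obtain the exact threshold, with the Kesten--Stigum constant.

Above $\Lambda$, for block models with edge probabilities $O(q)$, $q\asymp n^{-\beta}$, and no tiny communities, we give a finite list of tests. The clique $\K_r$, $r\ge4$, is needed exactly when $\beta(r-2)(r-3)<1$. For the four original families, stars and the 4-cycle remain optimal up to degree of order $\log^2n$, and this order is best possible.
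\end{abstract}

\noindent\textbf{Keywords:} Stochastic Block Models, Graphons, Quasirandomness, Low Degree Polynomial Tests.

\section{Introduction}
\subsection{Background}
\paragraph{Quasirandomness for Hypothesis Testing.}
By the theorem of Chung, Graham and Wilson \cite{CGW}, the edge and 4-cycle counts of a dense graph certify that all its subgraph counts look random. A statistical analogue asks for a short list of counts that can tell a random graph model from Erd\H{o}s--R\'enyi whenever any low-degree polynomial can. Yu, Zadik and Zhang \cite{YZZ} showed that signed stars form such a list for planted subgraphs, at constant degree and constant density.

Bangachev and Bresler \cite{BB} conjectured that stars, the triangle and the 4-cycle form such a list for all stochastic block models (SBMs) against $\GG(n,1/2)$. Their main theorem shows that stars and the 4-cycle suffice for four families: diagonal SBMs, non-negative SBMs, SBMs with community probabilities bounded below, and SBMs with two communities. With $n^{1+o(1)}$ vertices it extends to degree $o(\log n/\log\log n)$.

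\paragraph{Two Open Directions.}
Among the problems posed in \cite{BB} are to allow a sparse null model $\GG(n,q)$, and to reach degree $\omega(\log n)$, the range usually taken as evidence of computational hardness \cite{Hop}. We address both.

\subsection{Signed Subgraph Counts and Graphons}
A \emph{graphon} is a probability space $(\Omega,\nu)$ with a symmetric measurable $P:\Omega^2\to[0,1]$. To sample $G\sim\PP_N$, draw labels $x_1,\dots,x_N$ independently from $\nu$ and include each edge $ij$ independently with probability $P(x_i,x_j)$. An SBM is a graphon with finite $\Omega$. The null model is $\GG(N,q)$. Both $q$ and the graphon may depend arbitrarily on $n$. We always assume $1/n\le q\le1/2$ and $N\ge n$. Changing $N$ changes only the number of sampled vertices. Put
\[
Y_{ij}=\frac{G_{ij}-q}{\sqrt{q(1-q)}},\qquad W=\frac{P-q}{\sqrt{q(1-q)}}.
\]
For $q=1/2$, $W$ is the matrix $Q$ of \cite{BB}. For a graph $H$ with $v(H)$ vertices, none isolated, and $e(H)$ edges, let
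\[
\Phi(H)=\int\prod_{ij\in E(H)}W(x_i,x_j)\,d\nu^{v(H)},\qquad \Psi(H)=|\Phi(H)|^{1/v(H)}.
\]
The \emph{signed count} $\SC_H$ is the sum of $Y_{H'}=\prod_{ij\in E(H')}Y_{ij}$ over the $m_H\sim N^{v(H)}/|\Aut H|$ copies $H'$ of $H$ in $\K_N$. It has mean $m_H\Phi(H)$ under $\PP_N$. Under the null it has mean $0$ and variance $m_H$.

\begin{definition}
A polynomial in the edges \emph{distinguishes} if the difference of its means under the two models is of larger order than both of its standard deviations. A finite family $\cA$ of connected graphs \emph{detects} on $N$ vertices if
\[
\max_{K\in\cA}N^{-v(K)/2}|\SC_K|\to\infty\quad\text{in probability under }\PP_N.
\]
A graph $K$ is \emph{blind} on $N$ vertices if $\E_{\PP_N}\SC_K^2=O(N^{v(K)})$. When the number of vertices is not mentioned, it is $n$.
\end{definition}

The maximum above is bounded in probability under the null. So if $\cA$ detects, a slowly growing threshold gives a test with vanishing errors. If $\SC_K$ distinguishes, then $\{K\}$ detects. A blind graph neither distinguishes nor helps a family to detect.

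\subsection{Our Results}
\subsubsection{The Range of the Conjecture}
Let $\cA_T$ consist of the stars $\Star_1,\dots,\Star_T$, the triangle $\K_3$ and the 4-cycle $\Cyc_4$. Let $\Lambda=n^{-1/2}+n^{-1/4}q^{1/2}$.

\begin{theorem}[Main Result]\label{thm:main}
Fix $0<\delta\le a\le1/4$. Consider any graphon with
\begin{equation}\label{eq:weak}
\sup|P-q|\le n^{-a}\Lambda .
\end{equation}
\begin{enumerate}
\item For every constant $D$ there is a constant $T$ such that, if a polynomial of degree $D$ distinguishes, then $\cA_T$ detects on $n$ vertices.
\item There is a constant $T$ such that, if a polynomial of degree at most $n^{\delta/16}$ distinguishes, then $\cA_T$ detects on $\lceil n^{1+\delta}\rceil$ vertices.
\end{enumerate}
The scale $\Lambda$ is sharp:
\begin{enumerate}
\item[3.] If $q\ge n^{-1+a}$, there are $\eta>0$ and a four-community SBM with $\sup|P-q|\le n^{a}\Lambda$ for which the signed count of a fixed graph distinguishes, while all stars, $\K_3$ and $\Cyc_4$ are blind on $N$ vertices for $n\le N\le n^{1+\eta}$.
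\end{enumerate}
\end{theorem}

Parts 1 and 2 assume nothing about the number or sizes of the communities, the degrees, or the ratio $P/q$. In particular, the conjectured list is correct whenever $q$ and all edge probabilities are at most $n^{-1/2-a}$. At $q=1/2$ the boundary is $\sup|Q|=n^{-1/4}$, so the conjecture does not hold without a restriction. We use a maximum over $\cA_T$ because a vertex of abnormal degree may be present with probability bounded away from $0$ and $1$, and the count that responds may depend on this event.

When the expected degrees are balanced, a single count suffices and no extra vertices are needed. Write $d(x)=\int W(x,y)\,d\nu(y)$, let $\mu$ be the norm of $W$ as an operator on $L^2(\nu)$, and let
\[\psi=\max\{\Psi(\Star_1),\Psi(\Star_2),\Psi(\K_3),\Psi(\Cyc_4)\}.\]

\begin{theorem}[Exact Threshold]\label{thm:ks}
Fix $0<a\le1/4$ and $0<\delta<1$. Assume \eqref{eq:weak} and $\sup|d|\le n^{-1/2-a}$.
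\begin{enumerate}
\item If $n\psi^2\to\infty$, the signed count of a graph attaining $\psi$ distinguishes.
\item If $n\psi^2=O(1)$ and $n\mu^2\ge1+\delta$, the signed count of a cycle of slowly growing length distinguishes.
\item If $n\psi^2=O(1)$ and $n\mu^2\le1-\delta$, no polynomial of degree at most $n^{a/60}$ distinguishes.
\end{enumerate}
\end{theorem}

The condition $n\mu^2=1$ is the Kesten--Stigum threshold.

\subsubsection{Beyond the Range of the Conjecture}
Write $\rho(x)=\int W(x,y)^2\,d\nu(y)$.

\begin{theorem}[Which Cliques Are Needed]\label{thm:stairs}
Fix $0\le\beta<1$, $L\ge2$ and $0<\delta\le1/4$.
\begin{enumerate}
\item Suppose that $q\le n^{-\beta}/2$, that $P\le Lq$, and that
\begin{equation}\label{eq:atoms}
\text{every label $x$ with $\rho(x)>L|d(x)|$ is an atom of mass at least $1/n$.}
\end{equation}
There are constants $c>0$ and $T$ as follows. Let $D=n^c$ if $\beta>0$, and $D=c\log^2n$ if $\beta=0$. If a polynomial of degree at most $D$ distinguishes, then
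\[
\{\Star_2,\Star_T,\Cyc_4,\K_{2,T}\}\cup\{\K_r:\ 2\le r\le T,\ \beta(r-2)(r-3)<1\}
\]
detects on $\lceil n^{1+\delta}\rceil$ vertices.
\item Let $r\ge4$, $\beta(r-2)(r-3)<1$ and $q=n^{-\beta}/2$. There are $\eta>0$ and an SBM with $P\le2q$ and at most $n$ equally likely communities for which $\SC_{\K_r}$ distinguishes, while every other connected graph is blind on $N$ vertices for $n\le N\le n^{1+\eta}$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:atoms} holds for every SBM whose communities all have probability at least $1/n$. As the density increases, $\K_4,\K_5,\K_6,\dots$ therefore become necessary at $q=n^{-1/2},n^{-1/6},n^{-1/12},\dots$. For the families of \cite{BB} the list stays short.

\begin{theorem}[The Four Families]\label{thm:four}
Fix $0<\delta\le1/4$ and let $q=1/2$. Consider an SBM in which $W$ is diagonal, or $W\ge0$, or all community probabilities exceed a fixed positive constant, or there are two communities. There are constants $c>0$ and $T$ such that, if a polynomial of degree at most $c\log^2n$ distinguishes, then $\{\Star_1,\Star_2,\Star_T,\Cyc_4\}$ detects on $\lceil n^{1+\delta}\rceil$ vertices.
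\end{theorem}

Appendix~\ref{app} shows that the order $\log^2n$ cannot be improved, and that \eqref{eq:atoms} cannot be dropped when $\beta=0$.

\subsection{Prior Techniques and Barriers}
\paragraph{Comparison Inequalities.}
The arguments of \cite{YZZ,BB} delete edges from a non-negative kernel, or analyze the entries of $W$ case by case. They do not apply to a signed kernel with many communities. Moreover, a polynomial of large degree combines very many shapes, so bounding each $\Psi(H)$ is not enough: we need bounds that improve with each extra edge. Cauchy--Schwarz inequalities for signed kernels were developed by Lov\'asz \cite{Lov}, and operator-norm bounds for sums indexed by graphs by Mingo and Speicher \cite{MS}. Section~\ref{sec:comp} is in the spirit of both.

\paragraph{The Kesten--Stigum Threshold.}
For a fixed number of communities, growing cycles succeed above this threshold \cite{MNS}, and low-degree polynomials fail below it \cite{HS,BBKMW,Kun}. The lower bound of Kunisky \cite{Kun} reaches degree $n/\log n$, far more than ours, for a fixed number of equally likely communities. For \emph{recovery} in the symmetric model, Chin, Mossel, Sohn and Wein \cite{CMSW} proved hardness below the threshold with up to $n^{1/2-\eps}$ communities, and crossed the threshold with $n^{1/2+\eps}$. At constant average degree their transition occurs at edge probability $n^{-1/2}$, which agrees with $\Lambda$. Clique counts are used for recovery at particular densities in \cite{CGV}.

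\subsection{Our Key Ideas}
\paragraph{One Vertex at a Time.}
We cut $H$ along a minimal separator and integrate each side vertex by vertex in $L^2$. Each step costs an operator norm or a row norm $\rho(x)^{1/2}$. This extends the leaf isolation of \cite{BB} to all connected graphs that have a separator, that is, to all but cliques.

\paragraph{Probabilities Are Non-Negative.}
The row norms and the cliques remain to be bounded. Since $P\ge0$, the kernel satisfies $|W|\le W+3\sqrt q$. This converts unsigned quantities into signed ones, and it is the source of the term $n^{-1/2}$ in $\Lambda$.

\paragraph{Hubs.}
Rare labels of large degree can inflate Fourier coefficients without being observed. As in \cite{YZZ}, a large star reveals any vertex of large degree that is present. As in \cite{DMW}, we then condition on the absence of the rare event.

\section{Preliminaries}
\subsection{Notation}
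Put
\[
\lambda=\sup|W|,\qquad \rho=\sup_x\rho(x),\qquad \Delta=\sup|d|,\qquad \kappa=\Psi(\Cyc_4).
\]
Then $\kappa^4$ is the sum of the fourth powers of the eigenvalues of $W$, so $\mu\le\kappa$. Also $\Phi(\Star_t)=\int d^t$, and $\Phi$ is multiplicative over components. Since $|\int W(x,y)W(x',y)\,d\nu(y)|\le\rho$,
\begin{equation}\label{eq:k2s}
|\Phi(\K_{2,s})|\le\rho^{s-2}\kappa^4\qquad(s\ge2).
\end{equation}
We have $Y_{ij}^2=1+\zeta Y_{ij}$, where $\zeta=(1-2q)/\sqrt{q(1-q)}$ satisfies $0\le\zeta\le q^{-1/2}\le\sqrt N$.

Inequalities are claimed for large $n$. We pass to subsequences freely, since a limit holds if every subsequence has a further subsequence along which it holds.

\subsection{Meta Theorems on Signed Subgraph Counts}
Let $\cS_D=\sum_H n^{v(H)}\Phi(H)^2/|\Aut H|$, where $H$ ranges over the isomorphism classes of connected graphs with $1\le e(H)\le D$.

\begin{lemma}\label{lem:adv}
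If $\cS_D=O(1)$, no polynomial of degree at most $D$ distinguishes.
\end{lemma}
\begin{proof}
The $Y_{H'}$ are orthonormal under the null. By Cauchy--Schwarz, the squared difference of the means is at most the null variance times $\sum_H m_H\Phi(H)^2$, summed over all graphs with $1\le e(H)\le D$. Splitting $H$ into components bounds this sum by $\exp(\cS_D)$.
\end{proof}

Let $K$ be connected with $v$ vertices. Disjoint copies of $K$ are independent, so $\Var_{\PP_N}\SC_K$ is at most the sum of $\E Y_{K_1}Y_{K_2}$ over pairs of copies with $s\ge1$ common vertices. There are $O_K(N^{2v-s})$ such pairs, and
\begin{equation}\label{eq:overlap}
\E\, Y_{K_1}Y_{K_2}=\sum_{J\subseteq E(K_1)\cap E(K_2)}\zeta^{|J|}\Phi(H_J),
\end{equation}
where $H_J$ is the graph formed by the edges $(E(K_1)\triangle E(K_2))\cup J$. Let $s'$ be the number of common vertices that belong to $H_J$. Then $v(H_J)=2(v-s)+s'$, and $J$ is a graph on these $s'$ vertices. By connectivity, $s'=0$ only if $K_1=K_2$ and $J=\emptyset$.

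\begin{lemma}[Variance of Trees and Cycles]\label{lem:var}
Let $K$ be a tree or a cycle with $v$ vertices, and let $\eps\ge N^{-1/2}$. Suppose $|\Phi(H)|\le N^{1/4}\eps^{v(H)}$ whenever $e(H)\le2e(K)$. Then
\[
\Var_{\PP_N}\SC_K\le m_K\big(1+N^{v/2}|\Phi(K)|\big)+O_K\big(N^{-1/4}(N\eps)^{2v}\big).
\]
If also $\Psi(K)\ge\eps$, then under both models the variance divided by $(\E_{\PP_N}\SC_K)^2$ is at most
$3|\Aut K|(N\eps^2)^{-v/2}+O_K(N^{-1/4})$.
\end{lemma}
\begin{proof}
We have $|J|<s'$ unless $K_1=K_2$ and $J$ is empty or a cycle. These exceptions give the first term. Any other overlap pattern contributes at most a constant times
\[
N^{2v-s}N^{|J|/2}N^{1/4}\eps^{2v-2s+s'}\le N^{1/4}(N\eps)^{2v}N^{(|J|-s')/2}\le N^{-1/4}(N\eps)^{2v}.
\]
For the last claim, divide by $m_K^2\Phi(K)^2$.
\end{proof}

\begin{lemma}[Large Degrees and Codegrees]\label{lem:hub}
Fix $0<\eta<1/2$ and an even $T\ge3/\eta$.
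\begin{enumerate}
\item With probability $1-o(1)$, either $|d(x_u)|<N^{-1/2+\eta}$ for all vertices $u$, or $\SC_{\Star_T}\ge N^{T/2+1}$.
\item If $P=O(q)$ and some atom $x$ has $N\nu(x)\to\infty$ and $\rho(x)\ge N^{-1/2+\eta}$, then $\{\K_{2,T}\}$ detects on $N$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
For a real vector $y$, let $\sigma_j=\sum_wy_w^j$ and let $e_T$ be the $T$-th elementary symmetric polynomial. By Newton's identities, $T!\,e_T-\sigma_1^T$ is a combination of products of the $\sigma_j$, each involving some $j\ge2$. As $|\sigma_j|\le\sigma_2^{j/2}$ for $j\ge2$, Young's inequality gives
\begin{equation}\label{eq:newton}
e_T\ge c_T\sigma_1^T-C_T\sigma_2^{T/2}\qquad\text{with }c_T>0.
\end{equation}

(1) The count $\SC_{\Star_T}$ is the sum over $u$ of $e_T$ at $y=(Y_{uw})_{w\neq u}$. Here $\sigma_2\le N+\sqrt N|\sigma_1|$, so $e_T\ge c_T'\sigma_1^T-C_T'N^{T/2}$. Hence one vertex with $|\sigma_1|\ge N^{1/2+\eta}/2$ is enough. Call $u$ a hub if $|d(x_u)|\ge N^{-1/2+\eta}$. Given $x_u$, the $Y_{uw}$ are independent with mean $d(x_u)$ and second moment $1+\zeta d(x_u)$. By Chebyshev's inequality, a hub fails to have such a large $|\sigma_1|$ with probability $O(N^{-\eta})$.

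Let $m$ be the expected number of hubs. If $m\le\log N$, then with high probability no hub fails. Otherwise, with high probability there are more than $m/2$ hubs and fewer than $m/2$ failures.

(2) The count is the sum over pairs $\{u,u'\}$ of $e_T$ at $y=(Y_{uw}Y_{u'w})_{w\ne u,u'}$. Since $\rho(x)\le\lambda^2=O(q)$, we have $y_w^2\le q^{-2}\le N$. Given $x_u,x_{u'}$, the $y_w$ are independent with $\E y_w^2=O(1)$. By the Chernoff bound, with high probability $\sigma_2\le N\log^2N$ for all pairs.

Given $x_u=x_{u'}=x$, the sum $\sigma_1$ has mean $(N-2)\rho(x)$ and variance $O(N)$. The number of such pairs is concentrated, so by Markov's inequality one of them has $\sigma_1\ge N^{1/2+\eta}/2$ with high probability. Now \eqref{eq:newton} gives $\SC_{\K_{2,T}}\ge N^{T/2+2}$.
\end{proof}

\begin{lemma}[Removing Hubs]\label{lem:remove}
Let $\eta,T$ be as above, $\lambda=O(1)$, $h\ge N^{-1/2+\eta}$ and $\Star_T\in\cA$. Suppose that $f$ distinguishes on $n$ vertices. To prove that $\cA$ detects on $N$ vertices, we may replace $\nu$ by its conditioning on $\{|d|\le h\}$ and assume that $f$ still distinguishes, that $\Delta\le2h$, and that each $\rho(x)$ has at most doubled.
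\end{lemma}
\begin{proof}
Let $Z=\{|d|>h\}$, and let $\pi=(1-\nu(Z))^N$ be the probability that no label lies in $Z$. By Lemma~\ref{lem:hub}(1), only this event needs to be considered. If $\pi\to0$ we are done, so assume $\pi=\Omega(1)$. Then $\nu(Z)=O(1/N)$, so conditioning changes $d$ by $O(1/N)$ and multiplies $\rho(x)$ by at most $1+o(1)$. On $n$ vertices we are conditioning on an event of probability $\Omega(1)$. This moves the mean of $f$ by $O(1)$ standard deviations and multiplies its variance by $O(1)$.
\end{proof}

\section{Comparison Inequalities}\label{sec:comp}
\subsection{Graphs with a Separator: One Vertex at a Time}
In this subsection $\nu$ may be any finite measure. Let $\eps,\alpha>0$ and $M\ge1$, and assume
\begin{equation}\label{eq:hyp}
\lambda\le1,\qquad \mu,\rho\le\eps,\qquad \kappa^2\le M\eps^2,\qquad \|d\|_2\le\alpha\eps^{3/2},\qquad |d|\le\alpha\eps\ \text{ a.e.}
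\end{equation}
A \emph{rooted graph} has three kinds of vertices: pinned roots, free roots and inner vertices. We require that no two roots are adjacent, that every free root has a neighbor, that every inner vertex is joined by a path to a root, and that no inner leaf is adjacent to a pinned root. Let $F$ be the function of the root labels obtained by integrating $\prod_{ij}W(x_i,x_j)$ over the inner labels.

\begin{lemma}\label{lem:rooted}
Assume \eqref{eq:hyp}. Suppose a rooted graph has $e$ edges, $f$ free roots and $j$ inner vertices, of which $\ell$ are leaves. For every choice of the pinned labels, the $L^2$ norm over the free labels satisfies
\[\|F\|_2\le\alpha^\ell M^{e-j}\eps^{j+f/2}.\]
\end{lemma}
\begin{proof}
For $b\ge1$ put $A_bg(x_1,\dots,x_b)=\int g(y)\prod_{i}W(x_i,y)\,d\nu(y)$. Apply the operator norm in $x_1$, then integrate over $x_2,\dots,x_b$. This gives
\begin{equation}\label{eq:Ab}
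\|A_bg\|_2\le\mu\rho^{(b-1)/2}\|g\|_2\le\eps^{(b+1)/2}\|g\|_2 .
\end{equation}

We induct on $j$. If $j=0$, then $F=1$ and $e=f=0$. Otherwise choose an inner vertex $u$ adjacent to $r\ge1$ roots. Let $B$ be the set of free roots whose only neighbor is $u$, and let $b=|B|$. Delete $B$ and the $r$ edges from $u$ to roots. If $u$ still has a neighbor, make it a free root, and otherwise delete it. The result is a rooted graph, with function $F'$. The degrees of its inner vertices are unchanged, and $e-j$ has dropped by $r-1$.

\emph{Case 1: $u$ has an inner neighbor.} Fix the labels of all roots outside $B$. If $b\ge1$, then $F=A_bg$ with $|g|\le|F'|$ as functions of $x_u$. If $b=0$, Cauchy--Schwarz along one edge from $u$ to a root gives $|F|\le\rho^{1/2}\|F'\|_{L^2(x_u)}$. Integrating over the remaining free roots, we get $\|F\|_2\le\eps^{(b+1)/2}\|F'\|_2$ in both cases. Since $F'$ has $j-1$ inner vertices and $f-b+1$ free roots, the claim follows.

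\emph{Case 2: $u$ has no inner neighbor.} Then $F=hF'$, where $h=\int\prod_{w\sim u}W(x_w,y)\,d\nu(y)$, and $F'$ has $f-b$ free roots. It suffices to show, for almost all labels of the free roots outside $B$, that $\|h\|_{L^2(x_B)}$ is at most $\alpha\eps^{1+b/2}$ when $r=1$ and at most $M\eps^{1+b/2}$ when $r\ge2$.
\begin{itemize}
\item If $r=1$, then $u$ is a leaf, its neighbor is free, and $h=d$. Use the last two bounds in \eqref{eq:hyp}.
\item If $r\ge2$ and $b=0$, then $|h|\le\rho$.
\item If $0<b<r$, then $h=A_bg$ with $\|g\|_2\le\rho^{1/2}$. Use \eqref{eq:Ab}.
\item If $b=r\ge2$, then $\|h\|_2^2=\Phi(\K_{2,b})\le M^2\eps^{b+2}$ by \eqref{eq:k2s}.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:fourier}
Assume \eqref{eq:hyp}. If $H$ is connected and not complete, with $v$ vertices, $e$ edges and $\ell$ leaves, then
\[|\Phi(H)|\le\alpha^\ell M^{2(e-v+1)}\eps^{v}.\]
\end{theorem}
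\begin{proof}
Let $S$ be a minimal set separating two non-adjacent vertices, and let $C_1,C_2$ be the components of $H-S$ that contain them. By minimality, each vertex of $S$ has a neighbor in $C_1$ and a neighbor in $C_2$. In particular, $S$ contains no leaf.

Form two rooted graphs with free roots $S$. The inner vertices are $C_1$ in the first, and all other vertices outside $S$ in the second. Bound the edges inside $S$ by $1$. Cauchy--Schwarz and Lemma~\ref{lem:rooted} give
\[|\Phi(H)|\le\|F_1\|_2\|F_2\|_2\le\alpha^\ell M^{e-v+|S|}\eps^v.\]
Finally, count a spanning tree of each component of $H-S$, the $2|S|$ edges from $S$ to $C_1$ and $C_2$, and one edge from each other component to $S$. This shows $e\ge v+|S|-2$, so $e-v+|S|\le2(e-v+1)$.
\end{proof}

Return to a probability measure $\nu$, and put $\eps_W=\max\{\rho,\Delta,\kappa,\Psi(\Star_2)\}$.

\begin{corollary}\label{cor:sum}
Fix $\delta>0$ and $L\ge1$, and suppose $\eps_W=O(n^{-1/2-\delta/4})$. The non-complete graphs contribute $o(1)$ to $\cS_D$ if either
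\begin{enumerate}
\item $D\le\min\{n^{\delta/16},1/\lambda\}$, or
\item $\lambda\le L$ and $D\le c\log^2n$, for a small $c=c(L,\delta)>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Summing over isomorphism classes on $v$ vertices with weight $1/|\Aut H|$ is the same as summing over labeled graphs with weight $1/v!$.

(1) Apply Theorem~\ref{thm:fourier} to $DW$ with $\eps=D^2\eps_W$ and $\alpha=M=1$. This gives $|\Phi(H)|\le D^{-e}(D^2\eps_W)^v$. Since $v\le D+1$, the sum of $D^{-2e}$ over labeled graphs is $(1+D^{-2})^{\binom v2}\le2^v$. The total is at most $\exp(2nD^4\eps_W^2)-1=o(1)$.

(2) Applying the theorem to $W/L$ gives $|\Phi(H)|\le L^e\eps_W^v$. With $z=\min\{1,D/v^2\}$, the sum of $L^{2e}$ over labeled graphs with $e\le D$ is at most
\[z^{-D}(1+zL^2)^{v^2/2}\le\exp\big((2+L^2)v\sqrt D\big).\]
For small $c$ this is at most $n^{\delta v/4}$, and the total is at most $\exp(n^{1+\delta/4}\eps_W^2)-1=o(1)$.
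\end{proof}

\begin{corollary}\label{cor:var}
Suppose $P=O(q)$ and $\eps_W=O(\eps)$. For every fixed connected $K$ with $v$ vertices,
\[\Var_{\PP_N}\SC_K=O\Big(\sum_{s=1}^vN^{2v-s}\eps^{2(v-s)}\Big).\]
So the variance is $O(N^v)$ if $N\eps^2=O(1)$. If $N\eps^2\to\infty$ and $\Psi(K)\ge\eps$, then $\SC_K$ distinguishes on $N$ vertices.
\end{corollary}
\begin{proof}
Condition on the labels of the $s$ common vertices of two copies. Each edge among them contributes a factor $O(1)$, because $\lambda=O(1)$ and $\E[Y_{ij}^2\mid x_i,x_j]=O(1)$. The remaining edges contribute one factor for each copy. Each such factor is $O(\eps^{v-s})$. Indeed, a leaf attached to a common vertex gives at most $\Delta$, and the rest is bounded by Lemma~\ref{lem:rooted} for $W/\max\{1,\lambda\}$, with the common vertices pinned.
\end{proof}

\subsection{Cliques: A Second Moment Approach}
Here we sharpen the ghost vertex argument of \cite{BB} by retaining the edges away from the duplicated vertex. Let $\tau=\int W(x,y)^2W(y,z)^2W(z,x)^2\,d\nu^3$.

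\begin{lemma}\label{lem:clique}
For $r\ge3$:
\begin{enumerate}
\item $|\Phi(\K_r)|\le\lambda^{(r-2)(r-3)/2}\rho^{r-5/2}\kappa^2$.
\item If $\lambda\le1$, then $|\Phi(\K_r)|\le\|W\|_{L^2(\nu^2)}\,\rho^{r-3}\kappa^2$.
\item If $\lambda\le1$ and $r\ge4$, then $|\Phi(\K_r)|\le\tau^{1/2}\rho^{r-7/2}\kappa^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Integrate out one vertex and apply Cauchy--Schwarz over the others. By \eqref{eq:k2s},
\[
\Phi(\K_r)^2\le\Phi(\K_{2,r-1})\int\prod_{i<j<r}W(x_i,x_j)^2\le\rho^{r-3}\kappa^4\int\prod_{i<j<r}W(x_i,x_j)^2.
\]
In the last integral keep, respectively, one vertex, one edge or one triangle. Attach each further vertex by one edge, at cost $\rho$. Bound each remaining factor by $\lambda^2$.
\end{proof}

\section{Proofs of Main Results}
\subsection{Graphons Below \texorpdfstring{$\Lambda$}{Lambda}}
\begin{lemma}\label{lem:weak}
Assume \eqref{eq:weak} and $\Delta\le2n^{-1/2+a/2}$, and put $\eps_0=n^{-1/2-a/3}$. Then $\lambda\le n^{-a/3}$ and $\rho\le\eps_0$. Moreover,
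\[
\Psi(\K_r)\le\max\{\psi,\eps_0\}\ \text{ for all }r\ge2,\qquad \Psi(H)\le\max\{\psi,\eps_0,\Delta\}\ \text{ for all }H.
\]
\end{lemma}
\begin{proof}
If $q\ge n^{-1/2}$, then $\lambda\le3n^{-1/4-a}$. Hence $\rho\le\lambda^2\le\eps_0$ and $\tau\le\lambda^6\le\eps_0^3$.

If $q<n^{-1/2}$, then $\lambda\sqrt q\le3n^{-1/2-a}$, so $\lambda\le3n^{-a}$. Since $P\ge0$, we have $W\ge-\sqrt{2q}$ and therefore $|W|\le W+3\sqrt q$. Thus $\rho\le\lambda(\Delta+3\sqrt q)\le\eps_0$. Expanding the triangle density of the non-negative kernel $W+3\sqrt q$, and using $\psi\le1$,
\begin{align*}
\tau&\le\lambda^3\Big(\Phi(\K_3)+3(3\sqrt q)\Phi(\Star_2)+3(3\sqrt q)^2\Phi(\Star_1)+(3\sqrt q)^3\Big)\\
&\le(\lambda\psi+3\lambda\sqrt q)^3\le\max\{\psi,\eps_0\}^3 .
\end{align*}

In both cases Lemma~\ref{lem:clique}(3) bounds the cliques with $r\ge4$, and $\K_2,\K_3$ are part of $\psi$. Theorem~\ref{thm:fourier} with $\alpha=M=1$ bounds the other connected graphs, and multiplicativity gives the rest.
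\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We may assume that $D\ge4$ is even. Let $\eta=\min\{a/2,1/(20D)\}$, and let $T\ge3/\eta$ be even. By Lemma~\ref{lem:remove} we may assume $\Delta\le2n^{-1/2+\eta}$, so Lemma~\ref{lem:weak} applies. Put
\[\eps=\max\Big\{n^{-1/2},\ \max_{K\in\cA_D}\Psi(K)\Big\}.\]

\emph{Step 1: $\Phi(H)=O(\eps^{v(H)})$ for connected $H$ with at most $D$ edges.} Cliques are covered by Lemma~\ref{lem:weak}, so let $H$ be non-complete. Let $U=\{|d|>\eps\}$. For $0\le j\le D$,
\begin{equation}\label{eq:moments}
\int_U|d|^j\,d\nu\le\eps^{j-D}\Phi(\Star_D)\le\eps^{j+1}.
\end{equation}
Let $\nu_0$ be the restriction of $\nu$ to $\Omega\setminus U$, without normalization, and let $d_0(x)=\int W(x,y)\,d\nu_0(y)$. Then $|d_0-d|\le\nu(U)\le\eps$ and $\|d_0-d\|_2\le\mu\,\nu(U)^{1/2}\le\eps^{3/2}$. Restriction does not increase $\mu$, $\rho$ or $\kappa$. So $\nu_0$ satisfies \eqref{eq:hyp} with $\alpha=2$ and $M=1$.

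Split the integral $\Phi(H)$ according to the set $R$ of vertices whose labels lie in $U$. The term $R=\emptyset$ is $O(\eps^{v(H)})$ by Theorem~\ref{thm:fourier}. If $R\ne\emptyset$, pin $R$ and bound the edges inside it by $1$. A leaf outside $R$ attached to $u\in R$ contributes $|d_0(x_u)|\le2|d(x_u)|$. By Lemma~\ref{lem:rooted}, the $j$ other vertices outside $R$ contribute $O(\eps^j)$. Integrating each $x_u$ over $U$ with \eqref{eq:moments} gives $O(\eps)$ for $u$ and for each of these leaves. The product is $O(\eps^{v(H)})$.

\emph{Step 2: the best count succeeds.} Some polynomial of degree $D$ distinguishes, so Step~1 and Lemma~\ref{lem:adv} force $n\eps^2\to\infty$. Hence $\eps=\Psi(K)$ for some $K\in\cA_D$. By Lemma~\ref{lem:weak}, every $H$ with at most $2D$ edges has
\[|\Phi(H)|\le(2n^\eta\eps)^{v(H)}\le2^{4D}n^{1/5}\eps^{v(H)}.\]
By Lemma~\ref{lem:var}, $\SC_K$ distinguishes.
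\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $N=\lceil n^{1+\delta}\rceil$ and $\eps=n^{-1/2-\delta/4}$, so that $\eps\ge N^{-1/2+\delta/6}$. Let $T\ge18/\delta$ be even. By Lemma~\ref{lem:remove} we may assume $\Delta\le2\eps$.

Suppose $\psi\le2\eps$. Then Lemma~\ref{lem:weak} gives $\eps_W\le2\eps$, $\Psi(\K_r)\le2\eps$ and $1/\lambda\ge n^{\delta/16}$. By Corollary~\ref{cor:sum}(1), $\cS_D=o(1)$ for $D\le n^{\delta/16}$, which contradicts Lemma~\ref{lem:adv}.

So $\psi>2\eps$. Then $\Psi(H)\le\psi$ for all $H$, and $N\psi^2\to\infty$. By Lemma~\ref{lem:var}, the count of a graph attaining $\psi$ distinguishes on $N$ vertices.
\end{proof}

Part 3 is proved in Appendix~\ref{app}.

\subsection{Degree-Balanced Graphons}
\begin{proof}[Proof of Theorem~\ref{thm:ks}]
By Lemma~\ref{lem:weak}, $\Psi(H)\le\max\{\psi,n^{-1/2}\}$ for all $H$. Part 1 now follows from Lemma~\ref{lem:var}.

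For part 2, take $\eps=\mu$ and an even $g\to\infty$. We have $\Psi(\Cyc_g)\ge\mu$ and $\Psi(H)=O(\mu)$ uniformly in $H$. If $g$ grows slowly enough, Lemma~\ref{lem:var} applies to $\Cyc_g$. It bounds the ratio of variance to squared mean by $6g(1+\delta)^{-g/2}+o(1)\to0$.

For part 3, let $\eps=\sqrt{(1-\delta)/n}$ and $\theta=n^{-a/4}$. By Lemma~\ref{lem:weak}, $\lambda\le\theta$ and $\rho\le\theta\eps$. Also $\mu\le\eps$, $\Delta\le\theta\eps$, $\kappa=O(\eps)$ and $\|d\|_2=O(\eps^{3/2})$. So $W/\theta$ satisfies \eqref{eq:hyp} with $\eps/\theta$ in place of $\eps$, a large constant $M$, and $\alpha=M\theta^{1/2}$. For connected $H$ with $\ell$ leaves, put
\[\xi=\sum_u\max\{\deg u-2,0\}=2(e-v)+\ell.\]
For non-complete $H$, Theorem~\ref{thm:fourier} gives
\[
|\Phi(H)|\le\theta^{e}(M\theta^{1/2})^\ell M^{2(e-v+1)}(\eps/\theta)^v=M^2(M\theta^{1/2})^{\xi}\eps^v .
\]

The graphs with $\xi=0$ are paths and cycles. They contribute $O(\sum_v(1-\delta)^v)=O(1)$ to $\cS_D$. The cliques contribute at most $\sum_rO(1)^r/r!=O(1)$.

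If $\xi\ge1$, then $\ell\le\xi+2$, and suppressing the vertices of degree two leaves a multigraph with at most $(3\xi+\ell)/2\le3\xi$ edges. The endpoints and lengths of these edges determine $H$. So there are at most $(v^3+1)^{3\xi}\le v^{12\xi}$ such graphs on $v$ vertices. For $D\le n^{a/60}$ the non-complete ones contribute at most
\[
M^4\sum_{v\le D+1}\sum_{\xi\ge1}(M^2\theta v^{12})^\xi=O(\theta D^{13})=o(1).
\]
Hence $\cS_D=O(1)$, and Lemma~\ref{lem:adv} applies.
\end{proof}

\subsection{Models with Edge Probabilities \texorpdfstring{$O(q)$}{O(q)}}
Again let $N=\lceil n^{1+\delta}\rceil$, $\eps=n^{-1/2-\delta/4}$, and let $T\ge18/\delta$ be even.

\begin{proof}[Proof of Theorem~\ref{thm:stairs}(1)]
Here $\lambda\le Ln^{-\beta/2}$. If $\beta>0$, let $r_0$ be the least $r\ge4$ with $\beta(r-2)(r-3)\ge1$, and take $T\ge r_0$ and $c=\min\{\beta/4,\delta/16\}$.

If an atom of mass at least $1/n$ has $\rho(x)>\eps$, we are done by Lemma~\ref{lem:hub}(2). Otherwise, by \eqref{eq:atoms}, every label with $|d(x)|\le\eps$ has $\rho(x)\le L\eps$. By Lemma~\ref{lem:remove} we may assume $\rho,\Delta\le\eps_1:=2L\eps$.

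Let $K$ maximize $\Psi$ among $\Star_2$, $\Cyc_4$ and the listed cliques. If $\Psi(K)\ge\eps_1$, then $\eps_W\le\Psi(K)$, and $\SC_K$ distinguishes on $N$ vertices by Corollary~\ref{cor:var}.

Suppose instead that $\Psi(K)<\eps_1$. We show that $\cS_D=o(1)$, contradicting Lemma~\ref{lem:adv}. The listed cliques contribute $o(1)$, and so do the non-complete graphs, by Corollary~\ref{cor:sum}. For the other cliques, Lemma~\ref{lem:clique}(1) gives
\[
n^r\Phi(\K_r)^2\le(n\eps_1^2)^{r-1/2}\cdot n^{1/2}\lambda^{(r-2)(r-3)},\qquad n\eps_1^2=O(n^{-\delta/2}).
\]
If $\beta>0$, then $r\ge r_0$ and $n^{1/2}\lambda^{(r-2)(r-3)}=O(1)$ uniformly in $r$. If $\beta=0$, then $T<r\le\sqrt{2D}+1$. For small $c$ we get $\lambda^{(r-2)(r-3)}\le n^{\delta r/8}$, so the bound is at most $n^{1-\delta r/4}$. In both cases the sum over $r$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Deleting communities keeps a model within the union of the four families. By Lemma~\ref{lem:remove}, assume $\Delta\le2\eps$. Put $\eps_2=\max\{\eps,\Psi(\Star_1),\Psi(\Star_2),\kappa\}$. We claim that $\rho=O(\eps_2)$, and that $\Psi(\K_r)=O(\eps_2)$ uniformly in $r\ge3$.

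If $W$ is diagonal or non-negative, then $\rho\le\Delta$ and $|\Phi(\K_r)|\le\int|d|^{r-1}\le\Delta^{r-3}\Phi(\Star_2)$.

In the other two families the number $k$ of communities is bounded, and $\sqrt{\nu(i)\nu(j)}\,|W(i,j)|\le\mu$ for all $i,j$. If the $\nu(i)$ are bounded below, this gives $\rho\le\lambda=O(\mu)$. With two communities $i\ne j$, it gives
\[\rho(i)\le\nu(i)|W(i,i)|+\nu(j)|W(i,j)|\le2\nu(i)|W(i,i)|+|d(i)|\le2\mu+\Delta.\]
Since $W$ has rank at most $k$, we have $\|W\|_{L^2(\nu^2)}\le k^{1/4}\kappa$. Lemma~\ref{lem:clique}(2) now proves the claim.

If $\eps_2=\eps$, the claim and Corollary~\ref{cor:sum}(2) give $\cS_D=o(1)$, a contradiction. Otherwise the graph attaining $\eps_2$ distinguishes on $N$ vertices, by Corollary~\ref{cor:var}.
\end{proof}

\section{Future Directions}
\paragraph{1. Above $\Lambda$ with unbounded $P/q$.} We do not obtain a list of tests in this regime. It contains planted dense subgraph problems, where one must condition on edges as well as on labels \cite{DMW}.

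\paragraph{2. Tiny communities.} Proposition~\ref{prop:tiny} shows that no finite list works for all SBMs at $q=1/2$. We do not know whether one exists without \eqref{eq:atoms} when $0<\beta\le1/2$ and $P=O(q)$.

\paragraph{3. The critical window.} Theorem~\ref{thm:main} leaves open the case $\sup|P-q|=n^{\pm o(1)}\Lambda$, and the exact threshold at growing degree when the expected degrees are unbalanced.

\appendix
\section{Library of Examples}\label{app}
\subsection{Four Communities Above \texorpdfstring{$\Lambda$}{Lambda}}
\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $K$ consist of two cycles of length $2\lceil1/a\rceil$ sharing one vertex. It has $v$ vertices and $v+1$ edges. Put
\[
z=n^{a/5},\qquad \eta=\frac a{10v},\qquad \eps=n^{-1/2-\eta},\qquad p_1=\frac\eps z,\qquad p_2=\min\Big\{\frac14,\frac q{100\eps z}\Big\}.
\]
Then $p_1\le p_2$ and $n^{2v\eta}=z$. For $i=1,2$, take two communities of masses $p_i$ and $1/2-p_i$. Let $g_i$ equal $1$ on the first, $-p_i/(1/2-p_i)$ on the second, and $0$ elsewhere. Define
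\[
W(x,y)=w\big(g_1(x)g_2(y)+g_2(x)g_1(y)\big),\qquad w=\eps/\sqrt{p_1p_2}.
\]
We have $W\ge-4wp_2=-4\sqrt{\eps zp_2}\ge-\sqrt q$, so $P\ge0$. Also
\[|P-q|\le w\sqrt q\le\max\{2\sqrt{\eps zq},\,10\eps z\},\]
which is $o(1)$ and at most $n^a\Lambda$. So this is a valid model.

\emph{Fourier coefficients.} We have $\int g_i=0$ and $|\int g_i^j|\le2p_i$ for $j\ge2$, while $\int g_i^j\ge p_i$ for even $j$. So $\Phi(H)=0$ if $H$ has a leaf or an odd cycle. Otherwise $\Phi(H)$ is a sum over proper 2-colorings $\chi$, with terms of size $O(\eps^{e(H)}\prod_up_{\chi(u)}^{1-\deg(u)/2})$. As $p_1\le p_2$,
\begin{equation}\label{eq:four}
|\Phi(H)|=O\big(\eps^{v(H)}z^{e(H)-v(H)}\big).
\end{equation}
All degrees of $K$ are even, so its terms are non-negative. Giving color $1$ to the vertex of degree four shows $\Phi(K)\ge\eps^vz$.

\emph{The count of $K$ distinguishes.} Consider a term of \eqref{eq:overlap} with $m$ common edges and $|J|=j$. Each of the $s-s'$ common vertices missing from $H_J$ lies on at least two common edges outside $J$. Hence $m-j\ge s-s'$, and
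\[e(H_J)-v(H_J)-2=2s-s'-2m+j\le s'-j.\]
Use \eqref{eq:four} and $\zeta\le n^{(1-a)/2}$. Relative to $(\E\SC_K)^2$, the overlap pattern contributes at most a constant times
\[
n^{-s}\zeta^j\eps^{s'-2s}z^{s'-j}\le z\,(z/\sqrt n)^{s'-j}n^{-aj/2}.
\]
If $j<s'$, this is at most $z^2/\sqrt n$. If $j\ge s'\ge1$, then $J$ contains a cycle, so $j\ge2/a$, and also $j\le s'+1$. The bound is then at most $z/\sqrt n$. The remaining case $s'=0$ gives the null variance, whose relative size is $O(n^{-v}\Phi(K)^{-2})=O(1/z)$. All three bounds tend to zero.

\emph{The conjectured list is blind.} Let $n\le N\le n^{1+\eta}$, so $\eps\le N^{-1/2}$. Graphs with at most eight edges have $e(H)-v(H)\le3$, and $z^3\le n^{0.15}$. By \eqref{eq:four} and Lemma~\ref{lem:var} at scale $N^{-1/2}$, the graphs $\K_3$ and $\Cyc_4$ are blind.

For two copies of $\Star_t$, a term of \eqref{eq:overlap} vanishes if $H_J$ has a leaf or a triangle. Apart from $K_1=K_2$ with $J=\emptyset$, this leaves the case in which the centers differ, all other vertices are common leaves, $J=\emptyset$ and $H_J=\K_{2,b}$ for some $b\ge2$. There are $O(N^{t+2})$ such pairs. By \eqref{eq:four}, $|\Phi(\K_{2,b})|=O(p_1^2(\eps z)^b)=O(1/N)$. So $\E\SC_{\Star_t}^2=O(N^{t+1})$.
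\end{proof}

\subsection{Models in Which One Clique Dominates}
On $V=\mathbb F_2^{2t}$, of size $h=4^t$, let $\phi(x)=\sum_ix_{2i-1}x_{2i}$ and $\langle x,y\rangle=\phi(x+y)+\phi(x)+\phi(y)$. Under the uniform measure, $\E(-1)^{\phi}=h^{-1/2}$, and the kernel $(-1)^{\langle x,y\rangle}$ has operator norm $h^{-1/2}$. The use of such forms to bias clique counts goes back to Thomason \cite{Tho}.

\begin{proof}[Proof of Theorem~\ref{thm:stairs}(2)]
Here $\beta<1/2$. Let $w=\sqrt{q/(1-q)}\asymp n^{-\beta/2}$. For small $\eta>0$, choose an integer $m\asymp w^2n^{1/2+3\eta}$ and a power of four $h\asymp w^{-2}n^{1/2-4\eta}$. A label is a uniformly random tuple $(b,i,x,\sigma)$, where
\[
b\in[m],\quad i\in[r],\quad x\in V,\quad \sigma\in\{\pm1\}^{[r]\setminus\{i\}},\quad \prod_{j}\sigma_j=(-1)^{\phi(x)}.
\]
There are $O(n^{1-\eta})$ labels. Between $(b,i,x,\sigma)$ and $(b',i',x',\sigma')$ put
\[W=w\,\sigma_{i'}\sigma'_{i}(-1)^{\langle x,x'\rangle}\quad\text{if $b=b'$ and $i\ne i'$,}\]
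and $W=0$ otherwise. Then $P\in\{0,q,2q\}$.

Given $x$, the product of a non-empty proper subset of the signs $\sigma_j$ has mean zero. So $d=0$, and $\Phi(\K_s)=0$ for $2\le s<r$. For $s>r$ two vertices have the same $i$, so again $\Phi(\K_s)=0$. Next, $\rho\le w^2/m$ and $\mu\le w/(m\sqrt h)$, so $\kappa^4\le\mu^2\rho=O(n^{-2-5\eta})$. Thus $\eps_W\le n^{-1/2-\eta}$. By Theorem~\ref{thm:fourier} and Corollary~\ref{cor:var}, every connected graph other than $\K_r$ is blind for $N\le n^{1+\eta}$.

For $r$ labels with the same $b$ and distinct $i$, the product of $W$ over all pairs is $w^{\binom r2}(-1)^{\phi(x_1+\dots+x_r)}$. Hence
\[
\Phi(\K_r)=\frac{r!}{r^r}m^{1-r}w^{\binom r2}h^{-1/2}\asymp n^{-r/2}\,n^{(1-\beta(r-2)(r-3))/4-(3r-5)\eta}.
\]
For small $\eta$ the mean of $\SC_{\K_r}$ is $\omega(n^{r/2})$. Its variance is $O(n^r)$ by Corollary~\ref{cor:var}.
\end{proof}

\subsection{Limits at Density One Half}
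\begin{proposition}[Tiny Communities]\label{prop:tiny}
Let $q=1/2$. For every finite family $\cA$ and every $C$, there is an SBM for which the signed count of a fixed clique distinguishes, while every graph in $\cA$ is blind for $N\le n^C$.
\end{proposition}
\begin{proof}
Take a large even $r$, $h\asymp n^{r-1}$, uniform labels in $V$, and $W(x,y)=(-1)^{\phi(x+y)}$. The product of the $Y_{ij}$ over an $r$-clique is $(-1)^{\phi(x_1+\dots+x_r)}$. These variables are pairwise independent, with mean $h^{-1/2}$. So $\SC_{\K_r}$ has mean of order $n^{(r+1)/2}$ and variance $O(n^r)$.

On the other hand, fixing all labels except those of one edge shows $|\Phi(H)|\le\mu=h^{-1/2}$ for every non-empty $H$. So $\E\SC_K^2\le N^{v(K)}+N^{2v(K)}h^{-1/2}$, which is $O(N^{v(K)})$ when $r$ is large.
\end{proof}

The last example is the familiar planted clique.

\begin{proposition}[Degree $\log^2n$]
Let $q=1/2$. There is a two-community SBM in which every fixed connected graph is blind for $N\le n^{6/5}$, while a polynomial of degree $O(\log^2n)$ distinguishes.
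\end{proposition}
\begin{proof}
Let $W=1$ inside a community of mass $p=n^{-3/5}$ and $W=0$ elsewhere. Then $\eps_W=p$ and $\Psi(H)=p$ for all $H$, so blindness follows from Corollary~\ref{cor:var}.

Let $f$ be the number of cliques of size $k=\lceil3\log_2n\rceil+1$. Consider two $k$-sets whose union has $j$ vertices. If both are cliques, each of their vertices outside the small community lies on at least $k-1$ fair edges that must be present. Each edge is counted at most twice, so this event has probability at most $(p+n^{-3/2})^j=(1+o(1))p^j$. Since $k^2=o(np)$, we get $\E f^2\le(1+o(1))\binom nk^2p^{2k}$, while $\E f\ge\binom nkp^k\to\infty$. Under the null, the same count gives $\E f^2\le\sum_{j\ge k}(4n^{-1/2})^j=o(1)$.
\end{proof}

\end{document}
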